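# STABLE MAPS OF GENUS ONE AND TWO TO FLAG SPACES

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A space of stable maps is assembled from maps of smooth curves according to the combinatorics of graphs, so its additive invariants can be collected into generating functions. For genus zero and a flag space $W=G/P$ this was done by Manin [M, Theorem 2.2]. The only input of his equation is the Eisenstein series counting maps $\mathbf P^1\to W$, and each stratum is divided by the order of its symmetry group. The actual Hodge numbers, with the action of $S_n$, were found by Getzler and Pandharipande [GP] for projective spaces and by Bagnarol [B] for Grassmannians.

In positive genus the spaces $\overline M_{g,n}(W,\beta)$ are in general singular and reducible. For $W=\mathbf P^r$, Kannan and Song computed their topological Euler characteristics ([KS1], see also [KS2]). They also computed the virtual Hodge polynomials of the open part with smooth source in genus one and two [KS2]. For other targets the input itself is a problem: on a curve of positive genus, the value of an Eisenstein series at the trivial bundle differs from its constant term.

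We extend Manin's calculation to genus one for all flag spaces, and to genus two for the following class.

**0.1. Definition.** *A flag space $G/P$ is minuscule if $G$ is simply laced and the unipotent radical of $P$ is abelian.*

These are the products of Grassmannians, even quadrics, spinor varieties, the Cayley plane and the Freudenthal variety.

Let $\mathsf L$ be the virtual Hodge polynomial of $\mathbf A^1$. Let $e_j$ be that of $\mathcal M_{1,1}$ with coefficients in $\mathrm{Sym}^jH^1$, and $e_{a,b}$ that of $\mathcal M_2$ with coefficients in the symplectic local system $V_{a,b}$. They are known by Eichler–Shimura theory and Petersen's theorem [Pe]. Let $\psi_2$ square the variables.

**0.2. Theorem.** *Fix $n$ and $\beta$.*

*a). For every flag space $W$, the $S_n$-equivariant virtual Hodge polynomial of $\overline M_{1,n}(W,\beta)$ is a linear combination of the $e_j$.*

*b). For every minuscule $W$, that of $\overline M_{2,n}(W,\beta)$ is a linear combination of the $e_{a,b}$, $e_ie_j$ and $\psi_2e_j$.*

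*The coefficients are class functions on $S_n$ with values in $\mathbf Q(\mathsf L)$. They are obtained from the generating functions (1.3), (1.4) by a finite computation with root data.*

The input is supplied by the next theorem. For a curve $C$ over $\mathbf F_q$, let $N_\beta(C,W)$ be the number of maps $C\to W$ of class $\beta$. Write $L_C(X)=1+c_1X+\dots$ for the numerator of the zeta function $\zeta_C(X)$.

**0.3. Theorem.** *Fix $W,\beta,g$, and assume that $g=1$ or that $W$ is minuscule. There is a computable element of $\mathbf Q(q)[c_1,\dots,c_g]$ which equals $N_\beta(C,W)$ for every double cover $C$ of $\mathbf P^1$ of genus $g$, over every finite field of large characteristic.*

Most of the work goes into the types $G_2,F_4,E_8$ in genus one, and into the orthogonal and exceptional targets in genus two. In both cases we restrict the Eisenstein series to bundles pulled back from $\mathbf P^1$. Split tori in stabilizers then produce difference equations. In genus one a single term escapes these equations, and we evaluate it in closed form (Theorem 3.3).

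That term is a Galois period of the kind studied by Jacquet, Lapid and Rogawski [JLR]. Its splitting into Euler products follows an idea of [LR], and the local reduction to binary hermitian forms follows Hironaka [Hi]. The sums over trees and cycles in §1 are variants of those in [GP] and [G].

## §1. Decomposition of the space of stable maps

**1.1. Point counts.** Let $G$ be split and adjoint, with Borel subgroup $B=TN$, Weyl group $\mathfrak W$ and $\mathcal B=G/B$. Put $k=\mathbf F_q$, $k_m=\mathbf F_{q^m}$ and $[W]=\#W(k)$. The characteristic $p$ is assumed large in terms of $G$ and of the coefficient being computed. Put $E(C)=\sum_\beta N_\beta(C,W)z^\beta$ and
$$
\Phi_g=\sum_{n,\beta}\frac{z^\beta}{n!}\sum_{\sigma\in S_n}t_\sigma\sum_i(-1)^i\,\mathrm{Tr}\big(\sigma\,\mathrm{Fr}\mid H^i(\overline M_{g,n}(W,\beta))\big),
$$
where $t_\sigma$ has a factor $t_m$ for each $m$-cycle of $\sigma$.

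By the trace formula, $\Phi_g$ counts stable maps over $k$ with unordered markings. Each has weight $z^\beta/|\mathrm{Aut}|$, times $t_m$ for each marked closed point of degree $m$. For any counting series, $\psi_m$ denotes the same series over $k_m$, with $t_i,z$ replaced by $t_{mi},z^m$.

**1.2. Trees.** Let $\varphi$ count stable maps of genus zero with one extra rational marking sent to a fixed point of $W(k)$. Put $u=1+t_1+\varphi$. For a curve $Y$ put $u^Y=\prod_x\psi_{\deg x}u$, the product being over closed points. It counts the ways to place markings and trees on $Y$.

The component carrying the extra marking has $q(q-1)$ automorphisms. Removing its unstable configurations gives
$$
q(q-1)\varphi=\frac{E(\mathbf P^1)}{[W]}u^{\mathbf A^1}-1-q(u-1),
$$
that is,
$$
\frac{E(\mathbf P^1)}{[W]}\,u^{\mathbf A^1}=1+qt_1+q^2\varphi. \tag{1.1}
$$
This determines $\varphi$ recursively. Replacing $\psi_mu$ by $1$ for $m\ge2$ gives equation (2.12) of [M], whose $q^2$ is our $q$.

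**1.3. Chains.** For $a,b\in W(k)$, let $A(a,b)$ count maps $f:\mathbf P^1\to W$ with $f(0)=a$ and $f(\infty)=b$. Fix $i\in\mathbf P^1(k_2)\setminus\mathbf P^1(k)$. For $a\in W(k_2)$, let $A^-(a)$ count maps over $k$ with $f(i)=a$. Let $\delta$ be the characteristic function of $W(k)\subset W(k_2)$. Regarding $A$ as a matrix, put
$$
R=\frac{A\,u^{\mathbf P^1\setminus\{0,\infty\}}-1}{q-1},\qquad
R^-=\frac{A^-u^{\mathbf P^1\setminus\{i,\bar i\}}-\delta}{q+1},
$$
$$
K=(1-R)^{-1},\qquad K^-=\psi_2K\cdot(\delta+R^-). \tag{1.2}
$$
The matrix $R$ counts one stable rational link with its markings and trees. So $K$ counts chains of links, the empty chain included. The vector $K^-$ counts chains reversed by Frobenius: such a chain consists of two conjugate halves with a node or a link in the middle.

**1.4. Proposition.** *For every flag space,*
$$
\begin{aligned}
\Phi_1={}&\sum_{(C,o)\in\mathcal M_{1,1}(k)}\frac{E(C)u^C-[W]}{\#C(k)\,|\mathrm{Aut}(C,o)|}
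+\frac14\Big(\sum_{a\in W(k_2)}(\delta+R^-)(a)K^-(a)-[W]\Big)\\
&+\sum_{m\ge1}\frac1{2m}\sum_{s\in(\mathbf Z/m)^*}\ \sum_{a\in W(k_m)}(\log\psi_mK)(a,\mathrm{Fr}^sa).
\end{aligned}\tag{1.3}
$$
*For $g\ge2$,*
$$
\Phi_g=\sum_{Y\in\overline{\mathcal M}_g(k)}\frac{u^{Y^{sm}}}{|\mathrm{Aut}\,Y|}\sum_{f:\widetilde Y\to W}z^{\deg f}\prod_x(\psi_{\deg x}K^\pm)(f|_x). \tag{1.4}
$$
*Here $\widetilde Y$ is the normalization, $x$ runs over the closed singular points, and $f|_x$ denotes the values of $f$ on the two branches. One takes $K^+=K$ if the branches are rational over $k(x)$, and $K^-$ otherwise.*

**Proof.** For $g\ge2$, forget the map and the markings and stabilize, obtaining $Y$. The stable map is recovered from a map of $\widetilde Y$, a chain at each node, and markings and trees at smooth points. This gives (1.4).

In genus one, removing the trees leaves a smooth curve or a cycle of $l\ge1$ links. A smooth curve has a rational point and $\#C(k)|\mathrm{Aut}(C,o)|$ automorphisms. This gives the first term, in which the unstable maps have been subtracted.

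For cycles we average the twisted counts over the dihedral group of order $2l$. A rotation of order $m$ gives $\sum_a(\psi_mR)^{l/m}(a,\mathrm{Fr}^sa)$, and each $s$ occurs once. Summation over $l$ produces the logarithm. The axis of a reflection has a node or a link at each end, and the ends are joined by two conjugate chains. Ordering the ends gives the factor $1/4$. The empty cycle, which would contribute $[W]$, is excluded. ∎

## §2. Eisenstein series of double covers

**2.1. Universality.** Let $\pi:C\to\mathbf P^1$ be a smooth double cover of genus $g$. We allow $C=\mathbf P^1\sqcup\mathbf P^1$ and $C=\mathbf P^1_{k_2}$, and then put $g=-1$. In the first of these cases the two components may have different targets and separate variables $z$.

Let $\Sigma$ be a finite set of unramified closed points of $\mathbf P^1$. Write $C_v=\pi^{-1}(v)$ and $q_v=q^{\deg v}$. Fix $g$, the number of components of $C$, the degrees of the points of $\Sigma$, and which of these points split.

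A quantity is *universal* if it is given by one computable element of $\mathbf Q(q)[c_1,\dots,c_g]$ for all such $(k,\pi,\Sigma)$. A series is universal if its coefficients are.

**2.2. Kernels.** A point of $\mathcal B(C_v)$ is a pair of geometric flags, so it has a relative position $w\in\mathfrak W$. If $v$ is inert, $w$ is an involution. A *kernel* is a function on $\mathcal B(C_v)$ that depends only on the position. Let $\mathcal H_v$ be the Hecke algebra of $G(C_v)$ acting on functions on $\mathcal B(C_v)$, with its standard basis.

**2.2.1. Lemma.** *Kernels form an $\mathcal H_v$-module with universal structure constants. The characteristic function of any position is obtained from that of the position $1$ by a universal element of $\mathcal H_v$. The number of points in each position is universal and nonzero.*

**Proof** (cf. [LV]). For split $v$ we have the regular bimodule. Let $v$ be inert, and let $\ell$ be the line of type $s$ through a flag of position $w$. It has $q_v^2+1$ points, and $T_s+1$ is summation over it.

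If $sw\ne ws$, the Bruhat decomposition distinguishes one point of $\ell$. This point has the shorter of the positions $w,sws$, and the other $q_v^2$ points have the longer.

If $sw=ws$, the Bruhat decomposition identifies $\ell$ with its conjugate and so defines a $k(v)$-structure on $\ell$. The $q_v+1$ rational points have the shorter of the positions $w,sw$, and the others have the longer.

All claims follow by induction on length. ∎

By Lang's theorem each relative position in $W(C_v)$ is a single $G(k(v))$-orbit. So the kernels pulled back from $W(C_v)$ are exactly the functions of the relative position of two points of $W$.

**2.3. Constant terms.** Let $F,\mathbb A,\mathbb O$ be the rational functions, adeles and integral adeles of $\mathbf P^1$. Let $F',\mathbb A',\mathbb O'$ be those of $C$. Given functions $\kappa_v$ on $W(C_v)$ for $v\in\Sigma$, define
$$
\phi(p\,o)=z^{\deg p}\prod_v\kappa_v(o)\quad\big(p\in P(\mathbb A'),\ o\in G(\mathbb O')\big),\qquad
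E(h)=\sum_{\gamma\in P(F')\backslash G(F')}\phi(\gamma h).
$$
This series counts the sections $f$ of the $W$-bundle defined by $h\in G(\mathbb A')$, with weight $z^{\deg f}\prod\kappa_v(f|_{C_v})$. If the $\kappa_v$ are kernels, its restriction to $G(\mathbb A)$ is a function of a $G$-bundle on $\mathbf P^1$.

**2.3.1. Lemma.** *Let $MU$ be a standard parabolic subgroup, and let $E_U$ be the constant term of $E$ along $U$.*

*a). On $M(\mathbb A')$, the function $E_U$ is a finite combination, with universal series as coefficients, of Eisenstein series of $M$ with targets $M/(M\cap w^{-1}Pw)$. Their variables are monomials in $q,z$. Their local functions are restrictions of $h_{v,w}\kappa_v$, with $h_{v,w}\in\mathcal H_v[[z]]$ universal.*

*b). Let $t$ be a $T$-bundle with $H^1(C,a(t)(-\pi^{-1}\Sigma))=0$ for all roots $a$ of $U$. Then $E(t)=E_U(t)$.*

**Proof.** By the Bruhat decomposition [MW, II.1.7], $E_U$ is the sum of the Eisenstein series of $M$ formed from the intertwining integrals $I_w\phi$. Here $w$ runs over the shortest double coset representatives, chosen on each component $C_0$ of $C$.

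Each $I_w$ is a composite of rank one integrals. Each of these carries a monomial $\xi=q^iz^\beta$ with $\beta\ne0$ effective. At a point $x$, separate the integral values of the variable from the others. One finds that on functions on $\mathcal B(k(x))$ the local integral acts by
$$
q_x^{-1}T_s+\frac{(1-q_x^{-1})\xi^{\deg x}}{1-\xi^{\deg x}}.
$$
Over $\Sigma$ these operators compose to $h_{v,w}$. The remaining points and the normalization of the measure give $q^{\chi(\mathcal O_{C_0})}\zeta(\xi)/\zeta(\xi/q)$, where $\zeta$ is the zeta function of $C_0\setminus\pi^{-1}\Sigma$. This proves a).

In b), let $U_\Sigma\subset U(\mathbb O')$ be the congruence subgroup of level $\pi^{-1}\Sigma$. Filtering $U$ by root subgroups, the hypothesis gives $U(\mathbb A')=U(F')\,tU_\Sigma t^{-1}$. So the integrand defining $E_U(t)$ is constant. ∎

A kernel on a product of flag spaces is a sum of products of kernels. Passing from $M$ to its adjoint group changes $E$ by a monomial. So in an induction on the rank we may assume that $G$ is simple.

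**2.4. Corollary.** *For every $W$ the series $E(\mathbf P^1)$, $A$, $A^-$ are universal. Hence so are $\varphi$, $R^-$, $K$ and $K^-$.*

**Proof.** Take $C=\mathbf P^1$ and $\Sigma=\{v\}$ of degree one, split for $A$ and inert for $A^-$. By 2.2.1, the characteristic function of a position in $W(C_v)$ is $\sum_{b\in\mathcal B(k)}h1_b$ with $h$ universal. After averaging over the fibres of $\mathcal B\to W$, each $h1_b$ is a function on $W(C_v)$.

The maps in this position are therefore counted by $\#\mathcal B(k)\cdot E(1)$, where $\kappa_v=h1_B$. This $E$ is right invariant under $N(\mathbb O')$, and $N(\mathbb A')=N(F')N(\mathbb O')$. So $E(1)=E_N(1)$, which is universal by 2.3.1 a). It remains to divide by the number of points in the position and to use (1.1), (1.2) and 2.2.1. ∎

## §3. Maps of elliptic curves

**3.1. Reduction to three groups.** Let $(C,o)$ be an elliptic curve, $\Sigma=\emptyset$, and first let $W=\mathcal B$. For a coweight $\nu$, let $E[\nu]$ be the value of $E$ at the $T$-bundle $\mathcal O(\nu o)$. We prove by induction on the rank $r$ that all $E[\nu]$ are universal.

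We may take $G$ simple and $\nu$ dominant. If $\nu\ne0$, apply 2.3.1 to the parabolic subgroup defined by $\nu$. Only $E[0]=E(C)$ remains.

Suppose that $G$ has a minuscule coweight $\lambda\ne0$. All modifications of type $\lambda$ of the trivial bundle at $o$ are isomorphic to $\mathcal O(\lambda o)$, and their number is a polynomial in $q$. The series $E$ is an eigenfunction of the corresponding Hecke operator. Its eigenvalue has the form $\sum_{\nu\in\mathfrak W\lambda}q^{m_\nu}z^{-\nu}$, a monomial times an invertible power series. So $E[0]$ is a universal multiple of $E[\lambda]$.

There remain the types $G_2,F_4,E_8$. Here $G$ is also simply connected, and the longest element of $\mathfrak W$ is $-1$. Until 3.7 we assume that $G$ is one of these groups.

**3.2. The period.** Choose $\pi$ with $\pi^*\mathcal O(1)=\mathcal O(2o)$, and give $G(\mathbb O)$ volume one. Every $G$-bundle on $\mathbf P^1$ is $\mathcal O(\mu)$ with $\mu$ dominant, so
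$$
\sum_\beta\Pi(\beta)z^\beta:=\int_{G(F)\backslash G(\mathbb A)}E(h)\,dh=\sum_\mu\frac{E[2\mu]}{|\mathrm{Aut}\,\mathcal O(\mu)|}. \tag{3.1}
$$
A section of degree $\beta$ filters the adjoint bundle by line bundles of degrees $0$ and $\langle a,\beta\rangle$, where $a$ runs over the roots. Hence only a finite set of $\mu$, independent of $C$, contributes to $\Pi(\beta)$. The denominators in (3.1) are polynomials in $q$. So it suffices to prove that $\Pi$ is universal.

Decompose (3.1) according to the $G(F)$-orbits of $b\in\mathcal B(F')$. Let $w$ be the relative position of $b$ and its conjugate $\bar b$. Denote by $\Pi_0$ the part with $w=-1$.

Let $w\ne-1$. The stabilizer of $b$ is $S\ltimes V$, where $V$ is unipotent and $S$ is a torus on whose cocharacters conjugation acts by $w$. Fix a coweight $\lambda_w\ne0$ with $w\lambda_w=\lambda_w$. It defines an $F$-rational cocharacter of $S$.

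Up to a constant, the contribution of the orbit is an integral over $S(F)V(\mathbb A)\backslash G(\mathbb A)$. Translate by $\lambda_w(c)$, where $c$ is an idele of degree $\pm1$. This shifts $\beta$ by $2\lambda_w$ and multiplies the measure by a power of $q$ that depends only on $w$. Writing $\tau$ for shifts, we obtain
$$
\prod_{w\ne-1}(\tau_{2\lambda_w}-q^{m_w})\,(\Pi-\Pi_0)=0, \tag{3.2}
$$
the product being over involutions.

Fix a real linear form $\ell$, injective on coweights and positive on positive coroots. If $\ell(\beta)<0$, the trivial bundle does not contribute to $\Pi(\beta)$, so $\Pi(\beta)$ is universal. Equation (3.2) expresses each value of $\Pi-\Pi_0$ through values at points where $\ell$ is smaller by at least a fixed amount. Thus $\Pi$ is universal provided that $\Pi_0$ is.

In what follows $\alpha$ runs over the positive coroots, $\alpha_i$ over the simple ones, and $y^\alpha=q^{\mathrm{ht}\,\alpha}z^\alpha$. Let $\epsilon$ denote a homomorphism from the coroot lattice to $\mathbf Z/2$. Let $\mathcal S$ be the $\mathfrak W$-orbit of $\epsilon_0=\mathrm{ht}\bmod2$.

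**3.3. Theorem.** *We have*
$$
\sum_\beta\Pi_0(\beta)z^\beta=\frac{\#C(k)^r}{q^{\dim B}}\sum_{\epsilon\in\mathcal S}\ \prod_{\epsilon(\alpha)=1}\frac{y^{2\alpha}\,\zeta_{\mathbf P^1}(y^\alpha)}{L_C(y^\alpha/q)}\ \prod_{\epsilon(\alpha)=0}\frac{y^{-2\alpha}\,L_C(y^\alpha)}{\zeta_{\mathbf P^1}(y^\alpha/q)}. \tag{3.3}
$$

We first prove two local lemmas. Let $\eta$ be the quadratic character of $F'/F$. In 3.4 and 3.5 we fix a place $v$ of $F$ and write $q,y$ for $q^{\deg v},y^{\deg v}$. Let $O'$ be the ring of integers of $F'_v$, and $\varpi$ a uniformizer of $F_v$. Put $\varrho=1$ if $v$ ramifies and $\varrho=0$ otherwise.

Let $L(X,\chi)=(1-\chi(\varpi)X)^{-1}$ for unramified $\chi$, and $L(X,\chi)=1$ for ramified $\chi$. Put
$$
\gamma_1(X)=X^{\varrho/2}\frac{L(X,1)}{L(X/q,\eta)},\qquad
\gamma_0(X)=X^{-\varrho/2}\frac{L(X,\eta)}{L(X/q,1)}.
$$

**3.4. Lemma.** *Let $H$ be a hermitian form on $O'^2$ with determinant $D\ne0$. For $e\in\{0,1\}$, let $I_e(X)$ be the mean of $\eta(H(x))^{1+e}(qX)^{v(H(x))}$ over primitive vectors $x$. Then $J_e=I_e/\gamma_e$ is a Laurent polynomial in $X^{1/2}$, and*
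$$
J_e(X)=\eta(-D)^eX^{v(D)}J_e(1/X).
$$

**Proof.** Multiplying $H$ by a scalar preserves the claim. As $p$ is odd, we may therefore assume that $H=\mathrm Nx_1+D\,\mathrm Nx_2$ with $d=v(D)\ge0$, apart from one exception in the ramified case. The exception is $H=\mathrm{Tr}(\varpi'x_1\bar x_2)$, with $\varpi'$ a uniformizer of $O'$. It has $d=1$ and $\eta(-D)=1$.

Integrating over all vectors instead of the primitive ones multiplies $I_e$ by a constant times $L(X/q,1)L(X/q,\eta)$. Let $\chi$ be an additive character of conductor zero. Let $a_n$ be the mean of $\chi(\xi H(x))$ over all $x$ and all $\xi$ of valuation $-n$. For $e=1$ the full integral is
$$
\frac{1-1/q}{1-X}\sum_{n\ge0}(a_n-a_{n+1})(qX)^n,\qquad a_0=1.
$$
For $v(\xi)<0$, the mean of $\chi(\xi\,\mathrm Nx_1)$ is $c\,\eta(\xi)|\xi|^{-1}$. Here $c=1$ if $\varrho=0$, and $c^2=\eta(-1)q$ if $\varrho=1$. We now list the $J_e$, up to constant factors.

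*Unramified case.* Put $s=\eta(\varpi)$. Then $a_n=(s/q)^n$ for $n\le d$ and $a_n=s^dq^{d-2n}$ for $n\ge d$. Hence
$$
J_0(X)=J_1(sX)=\sum_{n=0}^dX^n-\frac sq\sum_{n=1}^{d-1}X^n.
$$

*Ramified diagonal case.* Here $a_n=0$ for $1\le n\le d$, and $a_n=\eta(-D)q^{d+1-2n}$ for $n>d$. For $e=0$, the coefficient of $X^{n-1}$ depends only on the $\eta$-isotypic part of the Fourier transform on $v(\xi)=-n$. This part is the same as for the form $\mathrm Nx_1$ if $n\le d$, and is zero if $n>d$. Hence
$$
X^{1/2}J_1=1-\frac Xq+\eta(-D)\Big(X^{d+1}-\frac{X^d}q\Big),\qquad X^{-1/2}J_0=\sum_{n=0}^{d-1}X^n.
$$

*Exceptional case.* The Fourier transform depends only on $n$ and equals $q^{2-2n}$ for $n\ge1$. Hence $J_1=X^{1/2}$ and $J_0=0$.

Each of these has the stated symmetry. ∎

Let $v_i$ be the highest vectors of the fundamental representations. The invariant bilinear forms on these representations are symmetric, because the centre is trivial. Normalize them to pair highest and lowest vectors to $\pm1$. For $h\in G(F')$, or $h\in G(F'_v)$, put $f_i(h)=\langle hv_i,\bar hv_i\rangle$. This lies in $F$, respectively $F_v$. Using the probability measure, define
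$$
Z_\epsilon=\int_{G(O')}\prod_i\eta(f_i)^{1+\epsilon(\alpha_i)}(qy^{\alpha_i})^{v(f_i)}\,dh,\qquad
\Gamma_\epsilon=\prod_\alpha\gamma_{\epsilon(\alpha)}(y^\alpha).
$$
Let $d_1,\dots,d_r$ be the degrees of $\mathfrak W$. They are all even.

**3.5. Lemma.** *If $v$ ramifies and $\epsilon\notin\mathcal S$, then $Z_\epsilon=0$. For any $v$ and $\epsilon\in\mathcal S$,*
$$
Z_\epsilon=\eta(\pm1)\,q^{\varrho\dim B/4}\prod_i\frac{L(q^{-d_i},\eta)}{L(q^{-1},1)}\cdot\Gamma_\epsilon,
$$
*where the sign $\pm$ does not depend on $v$.*

**Proof.** Average first over the subgroup $SL_2(O')$ attached to $\alpha_i$. The $f_j$ with $j\ne i$ are invariant under it. The function $f_i$ becomes a binary hermitian form evaluated at a primitive vector. By the identity for generalized minors [FZ, Theorem 1.17], its determinant is $\pm\prod_{j\ne i}f_j^{n_{ij}}$, where $s_i\alpha_j=\alpha_j+n_{ij}\alpha_i$.

Put $Q_\epsilon=Z_\epsilon/\Gamma_\epsilon$. By 3.4 this is a series in the $y^{\alpha_j}$, $j\ne i$, whose coefficients are Laurent polynomials in $y^{\alpha_i/2}$. So $s_i$ acts on it. Since $s_i$ permutes the positive coroots other than $\alpha_i$, Lemma 3.4 gives
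$$
Q_\epsilon(y)=\eta(\pm1)\,Q_{s_i\epsilon}(s_iy). \tag{3.4}
$$
Let $S_\epsilon$ be the set of exponents occurring in $Q_\epsilon$. Then $wS_\epsilon=S_{w\epsilon}$ for all $w$. As $-1$ fixes $\epsilon$, we get $S_\epsilon=-S_\epsilon$. If $v$ is unramified, $Q_\epsilon$ is a power series, and so it is constant.

Let $v$ ramify. Then $h\equiv\bar h$ modulo $\varpi'$, so all $v(f_i)\ge1$. Let $\theta$ be a long coroot and $a$ the corresponding root. Moving $\theta$ to the highest coroot, we find that every $\lambda\in S_\epsilon$ satisfies
$$
\langle a,\lambda\rangle\ \ge\ 1+(-1)^{\epsilon(\theta)}+\frac12\sum_{\langle a,\alpha\rangle=1}(-1)^{\epsilon(\alpha)}. \tag{3.5}
$$
In this sum $\alpha$ runs over coroots of both signs. By symmetry, $S_\epsilon$ is empty as soon as the right side is positive for some $\theta$.

The orbits of $\epsilon\ne0$ are classified by the subsystem of even coroots. This subsystem is $A_1A_1$ in $G_2$, it is $B_4$ or $C_3A_1$ in $F_4$, and it is $E_7A_1$ or $D_8$ in $E_8$. The right side of (3.5) is positive in the following cases:

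- $\epsilon=0$;
- $B_4\subset F_4$, where $10$ of the $14$ coroots in the sum are even;
- $E_7A_1\subset E_8$ with $\theta\in E_7$, where $32$ of the $56$ are even.

In each type one orbit remains. It is $\mathcal S$, because $Z_{\epsilon_0}\ne0$.

For $\epsilon\in\mathcal S$ some long coroot is odd. The long coroots form an irreducible system of rank $r$, and the span of the odd ones is stable under its reflections. So the odd long coroots span the whole space. For odd $\theta$ the terms $\alpha$ and $\theta-\alpha$ cancel, and the right side of (3.5) is zero. Hence $S_\epsilon\subset\{0\}$, and $Q_\epsilon$ is again constant.

Finally, $Z_{\epsilon_0}=1$ at $y^\alpha=q^{-\mathrm{ht}\,\alpha}$. The heights of the positive coroots form the strings $1,\dots,d_i-1$. So at this point $\Gamma_{\epsilon_0}$ telescopes to
$$
\prod_iq^{-\varrho d_i/4}\,\frac{L(q^{-1},1)}{L(q^{-d_i},\eta)}.
$$
Since $\sum d_i=\dim B$, this and (3.4) prove the formula. ∎

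**3.6. Proof of Theorem 3.3.** Let $Y$ be the open subset of the Weil restriction $R_{F'/F}\mathcal B$ on which $b$ and $\bar b$ are opposite. Its preimage in $R_{F'/F}(G/N)$ is a $G$-torsor over $\mathbf G_m^r$ by means of $(f_i)$.

As $G$ is simply connected, $H^1(F,G)$ and $H^1(F_v,G)$ are trivial (Harder [H2], Bruhat–Tits). So rational orbits on $Y$ correspond bijectively to tuples $(f_i)$ modulo norms, both globally and locally. By class field theory, the adelic orbits of distinct rational orbits are disjoint. Together they fill the subset of $Y(\mathbb A)$ where all $\eta(f_i)=1$. Its characteristic function is $2^{-r}\sum_\epsilon\prod_i\eta(f_i)^{1+\epsilon(\alpha_i)}$.

We unfold (3.1) using Tamagawa measures [We]. Each stabilizer is a product of $r$ norm one tori and has Tamagawa number $2^r$. The volume of $G(\mathbb O)$ is $q^{\dim G}\prod_{v,i}L_v(q_v^{-d_i},1)^{-1}$.

The invariant gauge form on $Y$ has a double pole along each divisor $f_i=0$. Its measure is therefore $\prod_i|f_i|^{-2}$ times the Tamagawa measure of $\mathcal B$ over $F'$. The latter has global factor $1$, since $g=1$, and local masses
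$$
m_v=\prod_i\frac{L_v(q_v^{-1},1)\,L_v(q_v^{-1},\eta)}{L_v(q_v^{-d_i},1)\,L_v(q_v^{-d_i},\eta)}.
$$
Moreover, $f_i$ is a section of the norm of the $i$-th fundamental line bundle. So the degree of a section is $\sum_{v,i}\deg v\cdot v(f_i)\,\alpha_i$. Altogether,
$$
\sum_\beta\Pi_0(\beta)z^\beta=\frac{L_C(1/q)^r}{q^{\dim G}}\sum_\epsilon\prod_v\Big(m_vZ_{v,\epsilon}\prod_i\frac{L_v(q_v^{-d_i},1)}{L_v(q_v^{-1},\eta)}\Big).
$$
Insert 3.5. The constant local $L$-factors cancel, and $\prod_v\eta_v(\pm1)=1$. The branch locus has degree $4$, and $L_C(1/q)=\#C(k)/q$. This gives (3.3), and completes the induction of 3.1. ∎

**3.7. Other flag spaces.** We use the following remark.

(∗) *Suppose that an element of $\mathbf Q(q,c_1)$ takes values with bounded denominators on all elliptic curves over large prime fields. Then it is a polynomial in $c_1$.*

Indeed, write it as a reduced fraction. By a resultant, the value of the denominator divides $\rho(p)$ for a fixed polynomial $\rho\ne0$, and $\rho(p)$ has $p^{o(1)}$ divisors. But every integer with $|c_1|<2\sqrt p$ occurs, by Deuring's theorem. So the denominator does not involve $c_1$.

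Now let $W=G/P$, let $M$ be the Levi subgroup of $P$, and fix $\beta$. The part of the series for $\mathcal B$ lying over $\beta$ is a sum of $N_\beta(C,W)$ values of the Borel Eisenstein series of $M$. Multiply it by $\prod_\alpha L_C(y^\alpha/q)(1-qy^\alpha)$, with $\alpha$ running over the positive coroots of $M$.

We apply three standard facts ([H1], [MW, IV.1]).

- An Eisenstein series has the poles of its constant term, so the product is a Laurent polynomial.
- By the functional equation, the product is invariant under the longest element for $M$, up to a fixed monomial. Its exponents are effective, so they lie in a finite set independent of $C$.
- The iterated residue at $z^\lambda=q^{-\langle2\rho_M,\lambda\rangle}$ is a constant function, given by the longest term of the constant term.

The value of the product at that point is therefore universal, and equals
$$
N_\beta(C,W)\prod_\alpha L_C(q^{-\mathrm{ht}\,\alpha})(1-q^{-1-\mathrm{ht}\,\alpha}).
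$$
The last product never vanishes. By (∗), $N_\beta(C,W)$ is universal. This proves Theorem 0.3 for $g=1$.

## §4. Maps of double covers to minuscule spaces

The rest of Theorem 0.3 is the case $\Sigma=\emptyset$, $\mu=0$ of the next statement.

**4.1. Theorem.** *Let $\pi,\Sigma$ be as in 2.1. Let the targets be minuscule, and let the $\kappa_v$ be universal kernels. Then the value $E(\mu)$ of $E$ at $\pi^*\mathcal O(\mu)$ is universal for every coweight $\mu$.*

We argue by induction on the rank, with $G$ simple. We use the classical count of extensions on $\mathbf P^1$. Among the classes in $\mathrm{Ext}^1(\mathcal O(m),\mathcal O)$, $m>0$, the bundle $\mathcal O(j)\oplus\mathcal O(m-j)$ occurs once for $j=0$. It occurs $q^{2j}-q^{2j-2}$ times for $0<j<m/2$, and the remaining classes give $j=m/2$.

**4.2. Rank one.** Here $E$ counts line subbundles $S\subset\pi^*V$ with weight $z^{-\deg S}$, and we may take $V=\mathcal O(a)\oplus\mathcal O$ with $a\ge0$.

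Let first $\Sigma=\emptyset$ and $g\ge0$. Then $\zeta_C(z)E$ counts all subsheaves of rank one. Such a subsheaf lies in $\pi^*\mathcal O(a)$ or is the graph of a map $\mathcal O(-D)\to\pi^*\mathcal O(a)$ with $D\ge0$. We have $\omega_C=\pi^*\mathcal O(g-1)$, and all sections of $\pi^*\mathcal O(g-1-a)$ come from $\mathbf P^1$. So Riemann–Roch gives
$$
\zeta_C(z)E=z^{-2a}\zeta_C(z)+q^{2a+1-g}\Big(\zeta_C(qz)+(q-1)\sum_{D_0}\sum_{0\le D\le\pi^*D_0}(qz)^{\deg D}\Big).
$$
Here $D_0$ runs over the effective divisors of degree $g-1-a$ on $\mathbf P^1$. Compare Euler factors at split, inert and ramified points. The double sum is then seen to be the coefficient of $X^{g-1-a}$ in
$$
\frac{\zeta_{\mathbf P^1}(X)\,\zeta_{\mathbf P^1}(q^2z^2X)\,\zeta_C(qzX)}{\zeta_{\mathbf P^1}(q^2z^2X^2)}.
$$
So $E$ is universal.

On $\mathbf P^1$ itself the same count gives $z^{-a}+q^{a+1}\zeta_{\mathbf P^1}(qz)/\zeta_{\mathbf P^1}(z)$. Taking a product or applying $\psi_2$ settles the case $g=-1$.

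We now add the points $v\in\Sigma$ one at a time. If one of the targets is a point, all kernels are constant. Otherwise they are spanned by $1$ and by the characteristic function $\delta_v$ of the diagonal.

Sum $E$ over the $q_v+1$ subsheaves of $V$ of colength one at $v$. This amounts to inserting the kernel
$$
c+\delta_v\prod_{x|v}(1-z_x),\qquad z_x=z^{\deg x}.
$$
Here $c=z_x+z_{x'}+(q_v-1)z_xz_{x'}$ if $v$ splits, and $c=(q_v+1)z_x$ if $v$ is inert.

One of the subsheaves is $\mathcal O(a)\oplus\mathcal O(-\deg v)$. The others are extensions of $\mathcal O$ by $\mathcal O(a-\deg v)$. Their classes are equidistributed, because $H^1(\mathcal O(a))=0$. So the sum is universal, and we can solve for the insertion of $\delta_v$.

**4.3. Lemma.** *Let $G$ be simple and simply laced, of rank at least two, and let the targets be minuscule. Then every $N(F)$-orbit in $W(F')$ contains a point fixed by a Weyl conjugate of a fundamental coweight.*

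**Proof.** Geometrically, $R_{F'/F}W$ is a product $W_1\times W_2$. We first work in characteristic zero. The open Schubert cell of $W_j$ is an abelian nilradical $\mathfrak u_j$, with group $U_j$ and Levi subgroup $M_j$.

Using $U_1$ and then $U_2\cap M_1$, move a point of $\mathfrak u_1\times\mathfrak u_2$ into $0\times\mathfrak a$, where $\mathfrak a=\mathfrak u_1\cap\mathfrak u_2$. The adjoint action of $U_1$ and $U_2$ on the abelian ideal $\mathfrak a$ is trivial. So the adjoint $B$-orbits in $\mathfrak a$ are orbits of $B\cap M_1\cap M_2$. By [Pa, Theorem 2.2], each of them contains a sum of root vectors for a set $J$ of orthogonal roots of $\mathfrak a$.

We claim that $|J|<\mathrm{rk}\,G$. Otherwise a root outside $\pm J$ would be a half-sum, with signs, of four elements of $J$. Reflections make all the signs positive. The resulting root has coefficient $2$ at the simple root defining $\mathfrak u_1$, which is impossible.

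Thus $W_1\times W_2$ has a dense $B$-orbit whose stabilizer contains a nontrivial torus. The rank of a $B$-orbit is the codimension in $T$ of the image of its stabilizer. By Knop [Kn, §2], a $B$-stable subvariety of a $G$-variety has rank at most that of the variety. Hence $\dim B_b>\dim N_b$ for every point $b$. By constructibility this inequality, together with the smoothness of $B_b$ and $N_b$, persists in large characteristic.

Now let $b\in W(F')$. The smooth $F$-group $B_b$ has a nontrivial maximal torus defined over $F$. This torus is conjugate into $T$ under $N(F)$. So we may assume that a coweight $\lambda\ne0$ fixes $b$. The fixed locus of $\lambda$ in a flag space is a union of $Z_G(\lambda)$-orbits of $T$-fixed points. It is therefore fixed by the centre of $Z_G(\lambda)$, which contains a conjugate of a fundamental coweight. ∎

**4.4. End of the proof of Theorem 4.1.** Let the rank be at least two. Let $t_\mu\in T(\mathbb A)$ represent $\mathcal O(\mu)$, and put
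$$
\bar E(\mu)=\int_{N(F)\backslash N(\mathbb A)}E(nt_\mu)\,dn.
$$
For dominant $\mu$ we have $\bar E(\mu)=E(\mu)$. Let $\ell$ be a linear form as in 3.2.

a). *Straightening.* Suppose that $\langle a,\mu\rangle=-m<0$ for a simple root $a$. Integrate first over the radical of the corresponding minimal parabolic subgroup, and then use the count of extensions. This expresses $\bar E(\mu)$ universally through the $\bar E(\mu+ja^\vee)$ with $m/2\le j\le m$.

The process increases $\ell$ and stays in the convex hull of $\mathfrak W\mu$, so it terminates. Hence every $\bar E(\mu)$ is a universal combination of values $E(\mu')$ with $\mu'$ dominant and $\ell(\mu')\ge\ell(\mu)$.

b). *The difference equation.* Decompose $\bar E$ according to the $N(F)$-orbits in $W(F')$. In each orbit choose a representative $\gamma$ fixed by a coweight $\lambda$ as in 4.3. The contribution of the orbit is a constant times
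$$
\int_{N_\gamma(\mathbb A)\backslash N(\mathbb A)}\phi(\gamma nt_\mu)\,dn.
$$
The element $t_\lambda$ normalizes $N_\gamma(\mathbb A)$, and $\gamma t_\lambda\gamma^{-1}\in P(\mathbb A')$. So replacing $\mu$ by $\mu+\lambda$ multiplies this contribution by a monomial $q^mz^\beta$.

Up to sign, $m$ is a sum of some of the numbers $\langle a,\lambda\rangle$ with $a>0$, and $\beta$ is a sum of the images of two Weyl conjugates of $\lambda$. Thus $(\lambda,m,\beta)$ lies in an explicit finite set that depends only on the root data. Taking the product over this set gives
$$
\prod(\tau_\lambda-q^mz^\beta)\,\bar E=0.
$$
The term of this operator with least $\ell$ has a monomial coefficient. Hence $\bar E(\mu)$ is a finite universal combination of values $\bar E(\mu')$ with $\ell(\mu')>\ell(\mu)$.

c). *Descent.* Let $\mu$ be dominant. Suppose that $\langle a,\mu\rangle\ge g+\deg\Sigma$ for some simple root $a$. Then 2.3.1 b) applies to the corresponding maximal parabolic subgroup. The targets in 2.3.1 a) are again minuscule, and the local functions are universal kernels by 2.2.1. So $E(\mu)$ is universal by induction on the rank.

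Only finitely many dominant $\mu$ remain. By a) and b), they are handled by descending induction on $\ell(\mu)$. ∎

## §5. Generating functions in genus one and two

**5.1. Lemma.** *Let $h$ be a universal $G(k_m)$-invariant matrix on $W(k_m)$, and let $s$ be prime to $m$. Then $\sum_ah(a,\mathrm{Fr}^sa)$ is universal.*

**Proof.** It suffices to treat the trace of $T_w\mathrm{Fr}^s$ on functions on $\mathcal B(k_m)$. The Hecke algebra splits over $\mathbf Q(\sqrt q)$ [L] and commutes with $\mathrm{Fr}$. So the trace of $\mathrm{Fr}$ on each multiplicity space lies in $\mathbf Q(\sqrt q)\cap\mathbf Q(e^{2\pi i/m})$. For large $p$ this field is $\mathbf Q$. The trace therefore equals its Galois conjugate, the trace of $\mathrm{Fr}^s$, and we may take $s=1$.

We then have the number of $k_m$-points of a Deligne–Lusztig variety. By [DM, Ch. III] it equals
$$
\sum_{\chi,\rho}\chi_{q^m}(T_w)\,\langle\rho,R_\chi\rangle\,\omega_\rho^m\,\rho(1).
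$$
Here $\chi$ runs over the irreducible characters of $\mathfrak W$, with almost characters $R_\chi$, and $\rho$ runs over the unipotent characters of $G(k)$. In Lusztig's parametrization [L], the multiplicities and the roots of unity $\omega_\rho$ are independent of $q$, and $\rho(1)$ is a polynomial in $q$. So the sum is a fixed polynomial in $\sqrt q$. Since its values are rational, it lies in $\mathbf Q[q]$. ∎

**5.2. Proof of Theorem 0.2.** Call a sum $\sum_Cc_1^ic_2^j/|\mathrm{Aut}|$ over $\mathcal M_{1,1}(k)$ or $\mathcal M_2(k)$ a *moment* of genus one or two.

a). The last two terms of (1.3) have coefficients in $\mathbf Q(q)$, by 2.2.1, 2.4 and 5.1.

In the first term, $E(C)$ is universal by §3. So is $u^C$, since each $\#C(k_m)$ is. A coefficient of $(E(C)u^C-[W])/\#C(k)$ counts stable maps modulo translations. Their automorphism groups have order bounded in terms of $n,\beta$, so the coefficient has bounded denominator. By (∗) it is a polynomial in $c_1$. Thus each coefficient of $\Phi_1$ is a computable $\mathbf Q(q)$-combination of moments of genus one.

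b). A stable curve $Y$ of genus two without separating nodes is a double cover of $\mathbf P^1$ by its dualizing sheaf. Its normalization is a cover as in 2.1, with $\Sigma$ the image of the nodes. By 2.4 and Theorem 4.1, its term in (1.4) is a universal series divided by $|\mathrm{Aut}\,Y|$. We sum over each type of $Y$.

- Smooth curves give moments of genus two.
- A curve with one node is a curve $C$ of genus one with a pair of distinct points. There are $\#C(k)(q+c_1)/2$ split pairs and $\#C(k)(q-c_1)/2$ conjugate pairs. So these curves give moments of genus one.
- Curves with rational components are counted by the twisted forms of $M_{0,4}$ and $M_{0,3}\times M_{0,3}$. These counts are polynomials in $q$.

By homogeneity of $W$, the curves with a separating node contribute
$$
\frac12\,\Theta^2\sum_{a,b}K(a,b)+\frac12\,\psi_2\Theta\sum_aK^-(a).
$$
Here $[W]\Theta$ is the sum (1.4) taken over $(Y,o)\in\overline{\mathcal M}_{1,1}(k)$, with $o$ removed from $Y^{sm}$. Its coefficients are combinations of moments of genus one.

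It remains to pass from point counts to Hodge polynomials. By Katz's theorem [Ka], two virtual varieties with the same point counts over all finite fields of large characteristic have the same virtual Hodge polynomial. Every quantity in our identities is a $\mathbf Q[q]$-combination of point counts of varieties. For the traces of permutations use quotients by Young subgroups. For moments use fibre products of the universal curve and its symmetric square. For $\psi_2$ use symmetric squares.

After clearing denominators, the identities therefore hold for Hodge polynomials. Decomposing the monomials in $c_1,c_2$ into symplectic characters turns the moments into combinations of the $e_j$ and $e_{a,b}$. ∎

**5.3. Remarks.**

a). *An example.* For $W=\mathbf P^1$ and $t_i=0$, equation (1.1) gives $\varphi=z+(1+q+q^2)z^2+\dots$. In (1.3), the coefficient of $z^2$ is $q\big(q^3-q+(q+1)^3\big)$ in the first term, and $(q+1)(2q^2+q)+q^2+q+1$ in the other two together. So
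$$
\#\overline M_{1,0}(\mathbf P^1,2)(k)=2q^4+5q^3+6q^2+3q+1.
$$
The value at $q=1$ is $17$, which agrees with the Euler characteristic $4+12+1$ of the torus fixed locus.

b). *Higher genus.* For $g\ge3$ and $\dim W>0$, Theorem 0.3 cannot be extended to all curves of genus $g$. Let $\beta$ be twice the class of a Schubert line. A map of class $\beta$ is then a double cover of a line. So $N_\beta(C,W)$ is positive if $C$ is hyperelliptic and zero otherwise.

By Deligne's equidistribution theorem [KaS, Ch. 10], the points $(q,c_1,\dots,c_g)$ of non-hyperelliptic curves are Zariski dense. A polynomial giving $N_\beta$ would therefore vanish identically, which is a contradiction.

c). *What is left open.* We do not know whether Theorem 0.2 b) holds for all flag spaces, since Lemma 4.3 fails already for the complete flags of $PGL(3)$. Also, our results concern virtual polynomials, as in [M]. We make no claim about individual cohomology groups.

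## References

[B] M. Bagnarol. *Betti numbers of stable map spaces to Grassmannians.* arXiv:1911.05674.

[DM] F. Digne, J. Michel. *Fonctions L des variétés de Deligne–Lusztig et descente de Shintani.* Mém. Soc. Math. France, 20 (1985).

[FZ] S. Fomin, A. Zelevinsky. *Double Bruhat cells and total positivity.* J. Amer. Math. Soc., 12 (1999), 335–380.

[G] E. Getzler. *The semi-classical approximation for modular operads.* Comm. Math. Phys., 194 (1998), 481–492.

[GP] E. Getzler, R. Pandharipande. *The Betti numbers of $\overline{\mathcal M}_{0,n}(r,d)$.* J. Algebraic Geom., 15 (2006), 709–732.

[H1] G. Harder. *Chevalley groups over function fields and automorphic forms.* Ann. of Math., 100 (1974), 249–306.

[H2] G. Harder. *Über die Galoiskohomologie halbeinfacher algebraischer Gruppen III.* J. reine angew. Math., 274/275 (1975), 125–138.

[Hi] Y. Hironaka. *Spherical functions of hermitian and symmetric forms II.* Japan. J. Math., 15 (1989), 15–51.

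[JLR] H. Jacquet, E. Lapid, J. Rogawski. *Periods of automorphic forms.* J. Amer. Math. Soc., 12 (1999), 173–240.

[Ka] N. Katz. Appendix to: T. Hausel, F. Rodriguez-Villegas, *Mixed Hodge polynomials of character varieties.* Invent. Math., 174 (2008), 555–624.

[KaS] N. Katz, P. Sarnak. *Random matrices, Frobenius eigenvalues, and monodromy.* AMS, 1999.

[Kn] F. Knop. *On the set of orbits for a Borel subgroup.* Comment. Math. Helv., 70 (1995), 285–309.

[KS1] S. Kannan, T. D. Song. *The $S_n$-equivariant Euler characteristic of $\overline{\mathcal M}_{1,n}(\mathbb P^r,d)$.* arXiv:2412.12317.

[KS2] S. Kannan, T. D. Song. *Virtual Hodge numbers of $\mathcal M_{g,n}(\mathbb P^r,d)$: stability and calculations.* arXiv:2601.07981.

[L] G. Lusztig. *Characters of reductive groups over a finite field.* Princeton University Press, 1984.

[LR] E. Lapid, J. Rogawski. *Stabilization of periods of Eisenstein series and Bessel distributions on GL(3) relative to U(3).* Doc. Math., 5 (2000), 317–350.

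[LV] G. Lusztig, D. Vogan. *Hecke algebras and involutions in Weyl groups.* Bull. Inst. Math. Acad. Sinica, 7 (2012), 323–354.

[M] Yu. I. Manin. *Stable maps of genus zero to flag spaces.* arXiv:math/9801005.

[MW] C. Mœglin, J.-L. Waldspurger. *Spectral decomposition and Eisenstein series.* Cambridge University Press, 1995.

[Pa] D. Panyushev. *On the orbits of a Borel subgroup in abelian ideals.* arXiv:1407.6857.

[Pe] D. Petersen. *Cohomology of local systems on the moduli of principally polarized abelian surfaces.* arXiv:1310.2508.

[We] A. Weil. *Adeles and algebraic groups.* Birkhäuser, 1982.
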